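\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\calclayout
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\def\cB{{\mathcal B}}
\def\BC{{\mathcal{BC}}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\fC{{\mathfrak C}}
\def\fS{{\mathfrak S}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\rH{{\mathrm H}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Burn{\mathrm{Burn}}
\def\triv{\mathrm{triv}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Decomposition of equivariant Burnside groups]{A decomposition of equivariant Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


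\begin{abstract}
Tschinkel, Yang, and Zhang decomposed the combinatorial Burnside group of a finite group into symbols groups. We obtain such a decomposition for the full equivariant Burnside group, for all finite groups and in all dimensions. It holds over $\bZ[1/2]$, up to a subgroup killed by an explicit integer which is independent of the dimension. This integer is optimal for all abelian groups, and the inversion of $2$ cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic zero. Kresch and Tschinkel \cite{BnG} attached to each generically free $G$-action on an $n$-dimensional variety a birational invariant, which lies in the {\em equivariant Burnside group}
$$
\Burn_n(G).
$$
A generator of this group records, for a subvariety $F$ of a suitable model,
\begin{itemize}
\item the generic stabilizer $H$ of $F$, an abelian group,
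\item the field $K=k(F)$, with the action of a group $H\subseteq Y\subseteq Z_G(H)$,
\item the sequence $\beta$ of weights of $H$ in the normal bundle.
\end{itemize}
We call $x=(H,Y,K)$ a {\em stratum}. Discarding $K$ gives the {\em combinatorial} Burnside group $\BC_n(G)$ of \cite{KT-struct}. Its structure was found by Tschinkel, Yang, and Zhang \cite[Theorem 5.2]{TYZ}:
\begin{equation}
\label{eqn:TYZ}
\BC_n(G)\simeq\bigoplus_{[H,Y]}\cB_n(H)/(\mathbf C_{(H,Y)}).
\end{equation}
Here $[H,Y]$ runs over conjugacy classes of pairs with $H\ne1$, $\cB_n(H)$ is the symbols group of Kontsevich, Pestun, and Tschinkel \cite{KPT}, and $(\mathbf C_{(H,Y)})$ is a conjugation relation.

Less is known about $\Burn_n(G)$ itself; see \cite[Section 8]{KT-survey} for a survey. The symbols with $H=1$ span a free direct summand $\Burn_n^{\triv}(G)$, and the {\em incompressible} divisorial symbols span another \cite{KT-vector}. There is also a grading by the dimension of the maximal rationally connected quotient of $F$, and the compressible part has been tabulated for $n=2$ and cyclic groups of order at most $16$ \cite[Section 3]{TYZ-lin}. The difficulty is that the blowup relation changes $H$ and $K$ simultaneously, and one field can arise from many others in this way.

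Here we decompose $\Burn_n(G)$ for all $G$ and $n$. Put $\Lambda:=\bZ[1/2]$, and let a subscript $\Lambda$ denote extension of scalars. Theorem~\ref{thm:main} gives an explicit exact sequence
\begin{equation}
\label{eqn:main}
0\to\Omega_n(G)\to\Burn_n(G)_\Lambda\xrightarrow{\Psi}
\Burn_n^{\triv}(G)_\Lambda\oplus\Lambda[\cE_n(G)]\oplus\bigoplus_{[x]}\cB([x])\to0,
\end{equation}
with the following terms.
\begin{itemize}
\item The sum runs over conjugacy classes of strata with $H\neq 1$ which are not {\em doubly ruled} (see Section~\ref{sect:burn}). If $x$ has codimension $r$, then $\cB([x])$ is a quotient of $\cB_r(H)_\Lambda$, namely
$$
\cB_r^-(H)/(\mathbf C_x)\quad\text{ or }\quad\cB_r^\circ(H)/(\mathbf C_x),
$$
according as $x$ does or does not split off a factor $\bP^1$ with trivial action. These groups are defined in Section~\ref{sect:symb}.
\item $\cE_n(G)$ is a set of classes of doubly ruled divisorial symbols. It is empty unless $n\ge3$ and $G$ has an abelian subgroup of rank $3$.
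\item $\Omega_n(G)$ is killed by the odd integer $m(G)$ defined in \eqref{eqn:m}, a divisor of $|\GL_2(\bZ/|G|)|$.
\end{itemize}
Thus $\Psi$ is an isomorphism over $\bZ[1/2m(G)]$, and in particular over $\bQ$. For all $2$-groups, for $\fS_5$, and for $\mathrm{PSL}_2(\bF_7)$ one has $m(G)=1$. No information about function fields is discarded, yet no relation links different summands.

Unlike \eqref{eqn:TYZ}, this decomposition is not integral, and it cannot be. For abelian $G$ and $n\ge2$ the exponent of $\Omega_n(G)$ is exactly $m(G)$, and for $G=\fC_2^2$ the analog of \eqref{eqn:main} over $\bZ$ is false (Section~\ref{sect:exam}). We do not determine $\Omega_n(G)$ beyond its exponent, nor the structure at the prime $2$. Away from $2m(G)$, our proof also yields \eqref{eqn:TYZ} and shows which summands are lost in $\BC_n(G)$.

As in \cite{TYZ}, we use a triangular change of generators, but we invert over the faces of a cone rather than over the subgroups of $H$. We also adapt an averaging argument and the co-multiplication from \cite{KPT}, \cite{HKT}, and \cite{Zhang}, as indicated below.

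\section{Cones and Moebius inversion}
\label{sect:cones}

Let $A$ be a finite abelian group, and consider polynomials over $\Lambda$ in variables $u_a,v_a$, for $a\in A$. A monomial has {\em type} $(r,A')$ if its degree is $r$ and its indices generate the subgroup $A'\subseteq A$. All ideals below have generators which are homogeneous with respect to type, so the quotient rings are direct sums of their components of given type.

Let $\cQ_0(A)$ be the quotient of the polynomial ring by the relations
\begin{equation}
\label{eqn:face}
v_{-c}=v_c,\qquad v_cu_{a+c}=v_cu_a,\qquad v_cv_{a+c}=v_cv_a.
\end{equation}
Let $\cQ(A)$ be the quotient of $\cQ_0(A)$ by $u_0$ and all
$$
B(a,b):=u_au_b-u_{a-b}u_b-u_au_{b-a}-v_{a-b}u_b.
$$
One may picture $u_a$ as an open half-line and $v_a$ as its endpoint; then $B(a,b)$ cuts an open quadrant into two open cones and a ray. We give the endpoint the weight $1/2$, as is customary with solid angles, and put
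$$
w_a:=u_a+\tfrac12v_a,\qquad \lambda_a:=w_a+w_{-a},\qquad s_a:=w_a-w_{-a}.
$$
For $\beta=(b_1,\dots,b_r)$ we write $u_\beta=u_{b_1}\cdots u_{b_r}$, and likewise for the other letters. The formulas
\begin{equation}
\label{eqn:inv}
w_\beta=\sum_{I}2^{-|I|}\,v_{\beta_I}u_{\beta_{I^c}},\qquad
u_\beta=\sum_{I}(-2)^{-|I|}\,v_{\beta_I}w_{\beta_{I^c}}
\end{equation}
are a weighted Moebius inversion on the lattice of subsets $I\subseteq\{1,\dots,r\}$. Put
\begin{align*}
M(a,b)&:=w_aw_b-w_{a-b}w_b-w_aw_{b-a},\\
T(a,b)&:=s_as_b-s_{a-b}s_b-s_as_{b-a},\\
\omega(a,b)&:=\lambda_a\lambda_b-v_av_b.
\end{align*}
Expanding gives two identities of polynomials in the $w_a$:
\begin{equation}
\label{eqn:id1}
M(a+b,b)-M(-a,b)=(\lambda_{a+b}-\lambda_a)w_b,
\end{equation}
\begin{equation}
\label{eqn:id2}
\begin{split}
4M(a,b)={}&T(a,b)-\lambda_a\lambda_b+2(\lambda_a-\lambda_{a-b})w_b\\
&+2(\lambda_b-\lambda_{b-a})w_a+(\lambda_a-\lambda_b)s_{a-b}.
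\end{split}
\end{equation}

\begin{lemm}
\label{lemm:BM}
In $\cQ_0(A)$ we have $B(a,b)=M(a,b)+\frac14v_av_b$.
\end{lemm}

\begin{proof}
By \eqref{eqn:face},
$$
u_{a-b}v_b=u_av_b,\qquad v_au_{b-a}=v_au_b,\qquad u_av_{b-a}=v_{a-b}u_b,
$$
and $v_{a-b}v_b=v_av_{b-a}=v_av_b$. Hence the terms of $M(a,b)$ which are linear in $v$ add up to $-v_{a-b}u_b$, and the quadratic ones to $-\frac14v_av_b$.
\end{proof}

Let $O(a,b)\subseteq A^2$ be the $\GL_2(\bZ)$-orbit of $(a,b)$, and let
$$
q(a,b):=\text{the odd part of }\ \frac{|O(a,b)|}{\gcd(3,|O(a,b)|)}.
$$
For a finite group $G$ we put
\begin{equation}
\label{eqn:m}
m(G):=\mathrm{lcm}\,\{\,q(a,b)\mid H\subseteq G\text{ abelian},\ a,b\in H^\vee\,\}.
\end{equation}
For instance, $m(\fC_p)$ is the odd part of $(p^2-1)/24$ when $p\ge5$ is prime.

When the variables $v_a$ are absent, part (1) of the next lemma and the idea of summing over an orbit are known; see \cite[Theorem 14]{KPT}, \cite[Proposition 3.2]{HKT}, and \cite[Section 4]{Zhang}.

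\begin{lemm}
\label{lemm:omega}
In $\cQ(A)$ we have $\lambda_0=v_0$, and:
\begin{enumerate}
\item $\lambda_{a+b}z_b=\lambda_az_b$, where $z$ is any of the letters $u,v,w,\lambda,s$;
\item $\omega$ is constant on $O(a,b)$;
\item $q(a,b)\,\omega(a,b)=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\lambda_0=2u_0+v_0=v_0$. By Lemma~\ref{lemm:BM} and \eqref{eqn:face}, the left side of \eqref{eqn:id1} vanishes, so $\lambda_{a+b}-\lambda_a$ kills $w_b$. Replacing $(a,b)$ by $(a+b,-b)$, we see that it kills $w_{-b}$, and by \eqref{eqn:face} it kills $v_b$. This gives (1). Statement (2) follows, since $\omega$ is now invariant under $(a,b)\mapsto(a+b,b)$ and under signed permutations.

By (1), \eqref{eqn:id2}, and Lemma~\ref{lemm:BM}, we have $T(a,b)=\omega(a,b)$. Changing the sign of $b$ gives
\begin{equation}
\label{eqn:triangle}
s_as_b+s_bs_c+s_cs_a=-\omega(a,b),\qquad a+b+c=0.
\end{equation}
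Let $O=O(a,b)$. The sum of $s_{a'}s_{b'}$ over $(a',b')\in O$ is zero, because $(a',b')\mapsto(-a',b')$ changes its sign. Summing \eqref{eqn:triangle} over $O$ gives $|O|\,\omega(a,b)=0$.

Now let $3$ divide $|O|$, and consider the element of order three
$$
\tau\colon(a',b')\mapsto(b',-a'-b').
$$
Its fixed points have the form $(c,c)$ with $3c=0$, and lie in orbits of size $1$ or $8$. So $\tau$ acts freely on $O$. Summing \eqref{eqn:triangle} over representatives of the $\tau$-orbits gives $(|O|/3)\,\omega(a,b)=0$.
\end{proof}

\begin{lemm}
\label{lemm:codim2}
In the quotient of $\cQ(A)$ by the ideal generated by all $\omega(a,b)$:
\begin{enumerate}
\item $v_av_bu_c$ depends only on the $\GL_3(\bZ)$-orbit of $(a,b,c)$;
\item $v_av_bu_cu_d=-v_av_bv_cu_d$;
\item $v_0(u_b+u_{-b})=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eqn:face}, $v_av_bu_c$ is invariant under $\GL_2(\bZ)$ acting on $(a,b)$, and under $c\mapsto c+a$. Since it equals $\lambda_a\lambda_bu_c$, it is also invariant under $a\mapsto a+c$, by Lemma~\ref{lemm:omega}(1). These substitutions generate $\GL_3(\bZ)$, which proves (1).

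By (1) and \eqref{eqn:face}, both monomials in (2) are invariant under $\GL_3(\bZ)$ acting on $(a,b,c)$ or on $(a,b,d)$, hence under $\GL_4(\bZ)$. The relation $v_av_bB(c,d)=0$ therefore reads
$$
v_av_bu_cu_d=2v_av_bu_cu_d+v_av_bv_cu_d.
$$
Finally, the left side of (3) is $\omega(0,b)$.
\end{proof}

\section{Symbols groups}
\label{sect:symb}

Let $H$ be a finite abelian group and $A=H^\vee$. Let
$$
\cB_r^\circ(H)
$$
be the $\Lambda$-module generated by unordered $r$-tuples $[b_1,\dots,b_r]$ which generate $A$, subject to the relations
\begin{itemize}
\item $[a,b,\dots]=[a-b,b,\dots]+[a,b-a,\dots]$,
\item $[0,\dots]=0$,
\item $[a,b,\dots]+[-a,b,\dots]+[a,-b,\dots]+[-a,-b,\dots]=0$.
\end{itemize}
Let $\cB_r^-(H)$ be its quotient by
\begin{itemize}
\item $[-a,\dots]=-[a,\dots]$.
\end{itemize}
Identifying $[\beta]$ with $w_\beta$, these are the components of type $(r,A)$ in the quotients of $\Lambda[w_a\mid a\in A]$ by the ideals
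$$
I^\circ:=\big(M(a,b),\,w_0,\,\lambda_a\lambda_b\big)_{a,b\in A}\ \subseteq\ I^-:=\big(M(a,b),\,\lambda_a\big)_{a,b\in A}.
$$
In particular, $\cB_0^-(H)$ is $\Lambda$ for $H=1$ and zero otherwise.

The first two relations define the quotient of the group $\cB_r(H)$ of \cite{KPT} by the symbols containing a zero. The third follows from them once $m(H)$ is inverted, by Lemma~\ref{lemm:omega}(3) with all $v_a$ set to zero. For $H\ne1$, $\cB_r^-(H)$ is the group $\cM_r^-(H)_\Lambda$ of \cite{KPT}, where it is related to the cohomology of congruence subgroups. The next lemma, a variant over $\Lambda$ of a rational splitting in \cite[Section 4]{Zhang}, expresses $\cB_r^\circ(H)$ through these groups.

\begin{lemm}
\label{lemm:split}
For $r\ge1$ there is an $\Aut(H)$-equivariant isomorphism
$$
\cB_r^\circ(H)\simeq\cB_r^-(H)\oplus\bigoplus_{C}\cB_1^+(C)\otimes\cB_{r-1}^-(H/C),
$$
where $C$ runs over the nontrivial cyclic subgroups of $H$, and $\cB_1^+(C)$ is the free $\Lambda$-module on the generators of $C^\vee$ up to sign.
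\end{lemm}

\begin{proof}
Use the variables $s_a=-s_{-a}$ and $\lambda_a=\lambda_{-a}$. By \eqref{eqn:id1} and \eqref{eqn:id2}, $I^\circ$ is generated by
$$
\lambda_0,\qquad\lambda_a\lambda_b,\qquad(\lambda_{a+b}-\lambda_a)s_b,\qquad T(a,b).
$$
So $\cB_r^\circ(H)$ is graded by the degree in $\lambda$, which is $0$ or $1$. The part of degree $0$ is $\cB_r^-(H)$. The part of degree $1$ is generated by the elements $\lambda_as_\gamma$, and the relations preserve the subgroup $A'$ generated by $\gamma$. Write $A'=(H/C)^\vee$. The relations say that $s_\gamma$ is taken in $\cB_{r-1}^-(H/C)$, that $a$ is taken in $A/A'=C^\vee$ up to sign, and that the element vanishes if $C=1$.
\end{proof}

Let $\partial$ be the derivation with $\partial w_a=1$ for all $a$. For $f$ of type $(r,A)$, let $\Delta f$ be the component of $\partial f$ of type $(r-1,A)$. Thus $\Delta w_\beta$ is the sum of $w_{\beta^i}$ over those $i$ for which
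$$
\beta^i:=(b_1,\dots,b_{i-1},b_{i+1},\dots,b_r)
$$
still generates $A$. This is a component of the co-multiplication of \cite[Section 5]{KPT}.

\begin{lemm}
\label{lemm:Delta}
On polynomials of type $(r,A)$ we have, modulo $I^-$,
$$
\Delta(M(a,b)f)\equiv0,\qquad\Delta(\lambda_a\lambda_bf)\equiv0,\qquad\Delta(w_0f)\equiv f.
$$
\end{lemm}

\begin{proof}
Apply the Leibniz rule, with $\partial M(a,b)=-\lambda_{a-b}$, $\partial(\lambda_a\lambda_b)=2\lambda_a+2\lambda_b$, and $\partial w_0=1$.
\end{proof}

\section{Equivariant Burnside groups}
\label{sect:burn}

\subsection*{Strata}
We recall the definitions of \cite{BnG}, in the form given in \cite[Section 2]{KT-struct} and \cite[Section 3]{TYZ-lin}. A {\em stratum} is a triple $x=(H,Y,K)$, where
\begin{itemize}
\item $H\subseteq G$ is abelian and $H\subseteq Y\subseteq Z_G(H)$,
\item $K$ is a finitely generated field over $k$ with a faithful action of $Y/H$,
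\item the restriction $\rH^1(Y,K^\times)\to\Hom(H,K^\times)=H^\vee$ is surjective.
\end{itemize}
The last condition is Assumption 1 of \cite{BnG}. The restriction is then bijective, by Hilbert's Theorem 90. We write $H_x=H$ and $A_x=H^\vee$. The {\em dimension} of $x$ is the transcendence degree of $K$, and its {\em codimension} is $n-\dim x$. A {\em conjugation} from $x$ to $x'=(H',Y',K')$ consists of an element $g\in G$ carrying $(H,Y)$ to $(H',Y')$ and a compatible $k$-isomorphism $K\to K'$.

For a sequence $\gamma=(c_1,\dots,c_j)$ in $A_x$, choose cocycles $z_i$ lifting $c_i$ and put
$$
x\la\gamma\ra:=\Big(\bigcap_i\ker c_i,\ Y,\ K(t_1,\dots,t_j)\Big),\qquad g(t_i)=z_i(g)\,t_i\quad(g\in Y).
$$
This is the action construction of \cite[Section 2]{BnG}. It is a stratum with character group $A_x/\la\gamma\ra$; a bar will denote reduction to this quotient. Rescaling the $t_i$ shows that the choice of cocycles is immaterial. Monomial changes of variables, and the definition, give
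\begin{equation}
\label{eqn:axioms}
x\la\sigma\gamma\ra\simeq x\la\gamma\ra\quad(\sigma\in\GL_j(\bZ)),\qquad
x\la\gamma\ra\la\bar\gamma'\ra\simeq x\la\gamma,\gamma'\ra,
\end{equation}
by conjugations with $g=1$. The construction commutes with all conjugations. We write
$$
tx:=x\la0\ra.
$$
A stratum is a {\em cylinder} if it is conjugate to some $ty$. It is {\em doubly ruled} if it is conjugate to some $y\la a,b\ra$, where $a,b\in A_y$ may be zero. If $x$ is doubly ruled, then so is every $x\la\gamma\ra$.

\subsection*{Relations}
A {\em symbol} is a pair $(x,\beta)$, where $x$ has codimension $r\ge0$ and $\beta$ is a sequence of $r$ characters generating $A_x$. Symbols are taken up to conjugation and reordering of $\beta$. A symbol is {\em divisorial} if $r=1$, and {\em doubly ruled} if $x$ is. The group $\Burn_n(G)$ is generated by the symbols, subject to
\begin{itemize}
\item[$(\mathbf V)$] $(x,(0,\gamma))=0$,
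\item[$(\mathbf B)$] $(x,(a,b,\gamma))=(x,(a-b,b,\gamma))+(x,(a,b-a,\gamma))+(x\la a-b\ra,(\bar b,\bar\gamma))$.
\end{itemize}
In the references, zero characters are excluded from the outset. The two presentations agree. If no character on the left is zero, then $(\mathbf B)$ is the usual blowup relation, whose case distinctions delete exactly the terms containing a zero. If exactly one of $a,b$ is zero and $\gamma$ contains no zero, it is the usual vanishing relation $(x,(c,-c,\gamma))=0$. In the remaining cases all terms vanish by $(\mathbf V)$.

The symbols of codimension $0$ occur in no relation. They form a basis of $\Burn_n^{\triv}(G)$, and we let $\Psi^{\triv}$ be the projection onto this summand.

\subsection*{Change of generators}
Let $\cS_n(G)$ be the free $\Lambda$-module on the symbols. For $x$ of codimension $r$, define a linear map from polynomials of type $(r,A_x)$ to $\cS_n(G)$ by
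$$
(x\mid v_\gamma u_\beta):=(x\la\gamma\ra,\bar\beta).
$$
Whenever we use this notation, the polynomial is understood to have this type. By \eqref{eqn:axioms}, the map factors through $\cQ_0(A_x)$, and
\begin{equation}
\label{eqn:move}
(x\mid v_\gamma f)=(x\la\gamma\ra\mid\bar f).
\end{equation}
Hence $\Burn_n(G)_\Lambda$ is the quotient of $\cS_n(G)$ by all elements
\begin{equation}
\label{eqn:rels}
(x\mid u_0f),\qquad(x\mid B(a,b)f).
\end{equation}
In particular, identities in $\cQ(A_x)$ give identities in $\Burn_n(G)_\Lambda$.

\begin{prop}
\label{prop:pres}
The elements $\{x,\beta\}:=(x\mid w_\beta)$, indexed by the symbols, generate $\Burn_n(G)_\Lambda$, with defining relations
\begin{itemize}
\item[$(\mathbf V')$] $\{x,(0,\gamma)\}=\frac12\{tx,\gamma\}$,
\item[$(\mathbf B')$] $\{x,(a,b,\gamma)\}=\{x,(a-b,b,\gamma)\}+\{x,(a,b-a,\gamma)\}-\frac14\{x\la a,b\ra,\bar\gamma\}$.
\end{itemize}
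\end{prop}

\begin{proof}
By \eqref{eqn:inv}, $\{x,\beta\}$ differs from $(x,\beta)$ by symbols of smaller codimension, so these elements form a basis of $\cS_n(G)$. In \eqref{eqn:rels} we may let $f$ run over monomials in the variables $w$ and $v$ and then, by \eqref{eqn:move}, over monomials in $w$ alone. Now use $u_0=w_0-\frac12v_0$ and Lemma~\ref{lemm:BM}.
\end{proof}

\section{Structure theory}
\label{sect:struct}

\subsection*{The summands}
Call a stratum $x$ of codimension $r\ge1$ {\em essential} if $H_x\ne1$ and $x$ is not doubly ruled. Let $(\mathbf C_x)$ be the relation $[\beta]=[\beta^g]$, for all $g$ occurring in a conjugation from $x$ to itself. For essential $x$, put
$$
\cB([x]):=\begin{cases}
\cB_r^-(H_x)/(\mathbf C_x)&\text{if $x$ is a cylinder},\\
\cB_r^\circ(H_x)/(\mathbf C_x)&\text{otherwise}.
\end{cases}
$$
Up to canonical isomorphism, this depends only on the conjugacy class $[x]$. For a polynomial $f$ in the $w_a$ of type $(r,A_x)$, let $[x\mid f]$ be its class in $\cB([x])$, and write $[x,\beta]:=[x\mid w_\beta]$. By convention, these expressions are zero if $x$ is not essential, or if $\beta$ does not generate $A_x$. So $[x\mid\cdot\,]$ always vanishes on $I^\circ$, and $[tx\mid\cdot\,]$ always vanishes on $I^-$.

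Let
$$
\Omega_n(G)\subseteq\Burn_n(G)_\Lambda
$$
be the submodule spanned by all $(x\mid\omega(a,b)f)$.

\begin{lemm}
\label{lemm:PsiB}
There is a homomorphism $\Psi^{\cB}\colon\Burn_n(G)_\Lambda\to\bigoplus_{[x]}\cB([x])$ with
\begin{equation}
\label{eqn:PsiB}
\Psi^{\cB}(x,\beta)=[x,\beta]+\frac12\sum_{i=1}^r\Big([tx,\beta^i]-[x\la b_i\ra,\bar\beta^i]\Big).
\end{equation}
It vanishes on $\Omega_n(G)$. For polynomials $f$ in the $w_a$,
\begin{equation}
\label{eqn:PsiBw}
\Psi^{\cB}(x\mid f)=[x\mid f]+\tfrac12[tx\mid\Delta f].
\end{equation}
\end{lemm}

\begin{proof}
Take \eqref{eqn:PsiBw} as the definition on the generators of Proposition~\ref{prop:pres}. It gives zero when $x$ is doubly ruled. By Lemma~\ref{lemm:Delta}, it gives zero on $(x\mid M(a,b)w_\gamma)$, so $(\mathbf B')$ is respected. By the same lemma, and since $t^2x$ is doubly ruled, both sides of $(\mathbf V')$ are sent to $\frac12[tx,\gamma]$. Thus $\Psi^{\cB}$ is well defined.

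By \eqref{eqn:move}, $\Omega_n(G)$ is spanned by the elements $(x\mid\lambda_a\lambda_bw_\gamma)-\{x\la a,b\ra,\bar\gamma\}$. Both terms map to zero, the first by Lemma~\ref{lemm:Delta}.

Finally, by \eqref{eqn:inv}, $(x,\beta)$ equals $\{x,\beta\}-\frac12\sum_i\{x\la b_i\ra,\bar\beta^i\}$ up to doubly ruled terms. Each $t(x\la b_i\ra)$ is doubly ruled, and \eqref{eqn:PsiB} follows.
\end{proof}

\subsection*{An Euler characteristic}
On the set of doubly ruled divisorial symbols, consider the equivalence relation generated by
$$
(y\la a,b\ra,(\bar c))\sim(y\la a',b'\ra,(\bar c')),
$$
where $y$ has codimension $3$, and $(a,b,c)$ and $(a',b',c')$ are generating triples of $A_y$ in the same $\GL_3(\bZ)$-orbit. Let
$$
\cE_n(G)
$$
be the set of those equivalence classes in which no stratum is a cylinder. For a divisorial symbol $\mathfrak s$, let $e(\mathfrak s)\in\Lambda[\cE_n(G)]$ be its class if $\mathfrak s$ belongs to a class in $\cE_n(G)$, and zero otherwise. We have
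\begin{equation}
\label{eqn:ezero}
e(z,(c))=0\quad\text{if $z$ is a cylinder or $c=0$}.
\end{equation}
Indeed, if $c\in\la a,b\ra$, then the orbit of $(a,b,c)$ contains $(a,0,b)$, and $y\la a,0\ra$ is a cylinder.

The {\em rays} of a symbol $(x,\beta)$ of codimension $r\ge1$ are the divisorial symbols
$$
\rho_i(x,\beta):=(x\la\beta^i\ra,(\bar b_i)),\qquad i=1,\dots,r.
$$

\begin{lemm}
\label{lemm:PsiE}
There is a homomorphism $\Psi^{\cE}\colon\Burn_n(G)_\Lambda\to\Lambda[\cE_n(G)]$ which vanishes on $\Burn_n^{\triv}(G)$ and is given in codimension $r\ge1$ by
\begin{equation}
\label{eqn:PsiE}
\Psi^{\cE}(x,\beta)=\frac{(-1)^{r-1}}{r}\sum_{i=1}^re(\rho_i(x,\beta)).
\end{equation}
\end{lemm}

\begin{proof}
If $\beta$ contains a zero, then all terms vanish, by \eqref{eqn:ezero}. So $(\mathbf V)$ is respected.

Let $r\ge3$. The class of $\rho_r(x,\beta)$ is unchanged when $\GL_{r-1}(\bZ)$ acts on the first $r-1$ entries of $\beta$, or $\GL_3(\bZ)$ on the last three. These subgroups generate $\GL_r(\bZ)$. Hence $e$ takes a single value on all rays of all $(x,\sigma\beta)$, $\sigma\in\GL_r(\bZ)$. In particular, the denominator in \eqref{eqn:PsiE} cancels. The rays of the four terms of $(\mathbf B)$ are of this form, so $(\mathbf B)$ reduces to
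$$
(-1)^{r-1}=2(-1)^{r-1}+(-1)^{r-2}.
$$

Let $r=2$, and let $e_1,e_2,e_3$ be the values of $e$ on $(x\la b\ra,(\bar a))$, $(x\la a\ra,(\bar b))$, and $(x\la a-b\ra,(\bar b))$. Then $(\mathbf B)$ reduces to
$$
-\tfrac12(e_1+e_2)=-\tfrac12(e_1+e_3)-\tfrac12(e_3+e_2)+e_3.
$$
\end{proof}

\subsection*{The decomposition}

\begin{theo}
\label{thm:main}
Let $G$ be a finite group and $n\ge1$. The homomorphism $\Psi=(\Psi^{\triv},\Psi^{\cE},\Psi^{\cB})$ induces an isomorphism
$$
\Burn_n(G)_\Lambda/\Omega_n(G)\ \simeq\ \Burn_n^{\triv}(G)_\Lambda\oplus\Lambda[\cE_n(G)]\oplus\bigoplus_{[x]}\cB([x]),
$$
where $[x]$ runs over the conjugacy classes of essential strata. Moreover,
$$
m(G)\cdot\Omega_n(G)=0.
$$
\end{theo}

\begin{proof}
The last assertion follows from Lemma~\ref{lemm:omega}(3). It implies that $\Psi^{\triv}$ and $\Psi^{\cE}$, whose targets are free, vanish on $\Omega_n(G)$. So does $\Psi^{\cB}$, by Lemma~\ref{lemm:PsiB}. Put
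$$
\mathbf Q:=\Burn_n(G)_\Lambda/\Omega_n(G),
$$
and let $\cT\subseteq\mathbf Q$ be the span of the symbols of codimension $0$ and the doubly ruled symbols. By \eqref{eqn:PsiB}, $\Psi^{\cB}$ vanishes on $\cT$. It suffices to show that $\Psi$ maps $\cT$ isomorphically onto the first two summands, and that $\Psi^{\cB}$ maps $\mathbf Q/\cT$ isomorphically onto the third.

\medskip
\noindent
{\em Step 1: the submodule $\cT$.} A doubly ruled symbol of positive codimension can be written as $(y\mid v_av_bu_\gamma)$, by lifting its characters to $A_y$. By repeated use of Lemma~\ref{lemm:codim2}(2), it is equal in $\mathbf Q$, up to sign, to a doubly ruled divisorial symbol. By Lemma~\ref{lemm:codim2}(1), equivalent doubly ruled divisorial symbols are equal in $\mathbf Q$; in particular, $(z,(c))=(z,(-c))$ for doubly ruled $z$. If $z$ is also a cylinder, say $z=ty'$, then
$$
2(z,(c))=(y'\mid v_0(u_c+u_{-c}))=0,
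$$
by Lemma~\ref{lemm:codim2}(3). So the classes outside $\cE_n(G)$ vanish in $\mathbf Q$, and we obtain a surjection
$$
\Burn_n^{\triv}(G)_\Lambda\oplus\Lambda[\cE_n(G)]\to\cT,
$$
sending a class to any of its members. Its composite with $(\Psi^{\triv},\Psi^{\cE})$ is the identity. Hence both maps are isomorphisms.

\medskip
\noindent
{\em Step 2: the quotient $\mathbf Q/\cT$.} In this quotient, $(x\mid f)=0$ whenever $x$ is doubly ruled or $H_x=1$, since both properties pass to $x\la\gamma\ra$. Therefore, for every $x$,
\begin{equation}
\label{eqn:kill}
-4(x\mid M(a,b)f)=(x\mid\lambda_a\lambda_bf)=(x\mid v_av_bf)=0.
\end{equation}
Furthermore, $(tx\mid\lambda_af)=(x\mid\lambda_0\lambda_af)=0$. Thus $(tx\mid\cdot\,)$ vanishes on $I^-$.

Define $\Phi\colon\bigoplus_{[x]}\cB([x])\to\mathbf Q/\cT$ by
\begin{equation}
\label{eqn:Phi}
\Phi[x\mid f]:=(x\mid f)-\tfrac12(tx\mid\Delta f).
\end{equation}
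This is compatible with conjugation. If $x$ is a cylinder, then the first term vanishes on $I^-$, and the second is zero because $tx$ is doubly ruled. If $x$ is not a cylinder, then both terms vanish on multiples of $M(a,b)$ and of $\lambda_a\lambda_b$, by \eqref{eqn:kill} and Lemma~\ref{lemm:Delta}; on multiples of $w_0$ they cancel, by $(\mathbf V')$ and Lemma~\ref{lemm:Delta}. So $\Phi$ is well defined. Formula \eqref{eqn:Phi} remains true for inessential $x$, both sides being zero.

By \eqref{eqn:PsiBw} and \eqref{eqn:Phi}, the composites $\Phi\Psi^{\cB}$ and $\Psi^{\cB}\Phi$ differ from the identity only by terms with stratum $t^2x$. These terms vanish, since $t^2x$ is doubly ruled. Hence $\Phi$ is inverse to $\Psi^{\cB}$.
\end{proof}

\section{Examples and applications}
\label{sect:exam}

\subsection{Abelian groups}
The bound in Theorem~\ref{thm:main} is attained.

\begin{prop}
\label{prop:sharp}
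If $G$ is abelian and $n\ge2$, then $\Omega_n(G)$ has exponent exactly $m(G)$.
\end{prop}

\begin{proof}
Let $q=q(a_0,b_0)>1$ be one of the integers in \eqref{eqn:m}. Every quotient of a finite abelian group is isomorphic to a subgroup of it, so we may assume that $a_0,b_0$ generate $A=H^\vee$, with $H\subseteq G$. Put $R=\bZ/q$ and $O=O(a_0,b_0)$. We construct a homomorphism $\Burn_n(G)_\Lambda\to R$ which takes the value $1$ on $\Omega_n(G)$.

First we find a function $\phi\colon O\to R$, symmetric and odd in each variable, with
\begin{equation}
\label{eqn:phi}
\phi(a,b)-\phi(a-b,b)-\phi(a,b-a)=1.
\end{equation}
Since $|O|\ne1,8$, the element $\tau$ from the proof of Lemma~\ref{lemm:omega} acts freely on $O$. As in \eqref{eqn:triangle}, condition \eqref{eqn:phi} says that $\phi$ sums to $-1$ over each $\tau$-orbit. Let $N\subseteq R[O]$ be the submodule of $\tau$-invariants, and let $\epsilon\colon N\to R$ send each orbit sum to $-1$. Let $E$ be the quotient of $R[O]$ by the relations $(a,b)=(b,a)=-(-a,b)$. As $R$ is self-injective, $\phi$ exists once $\epsilon$ vanishes on the kernel of $N\to E$.

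Let $\theta$ lie in this kernel. The group $V$ of order $4$ generated by $-1$ and $(a,b)\mapsto(b,a)$ normalizes $\la\tau\ra$, preserves $\epsilon$, and acts trivially on $E$. After averaging, we may assume that $\theta$ is $V$-invariant. Let $\sigma(a,b)=(-a,b)$. Then $E$ is the isotypic quotient of $R[O]$ for the character of the dihedral group $\la V,\sigma\ra$ with kernel $V$. As $2$ is invertible, the vanishing of $\theta$ in $E$ means that $\sigma\theta=\theta$. But $V$, $\sigma$, and $\tau$ generate $\GL_2(\bZ)$. So $\theta$ is constant on $O$, and $\epsilon(\theta)$ is a multiple of $|O|/3$, which is zero in $R$.

Now let $K$ be the function field of an abelian variety of dimension $n-2$, and $x=(H,H,K)$. Abelian varieties contain no rational curves, so an inclusion $K\subseteq K'(t_1,\dots,t_j)$ of function fields forces $K\subseteq K'$. It follows that $x$ is neither a cylinder nor doubly ruled, and that $tx$ is not doubly ruled. Since $K$ is algebraically closed in $K(t_1)$, it also follows that $ty$ is conjugate to $tx$ only if $y$ is conjugate to $x$. Send
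$$
\{x,(a,b)\}\mapsto\tfrac14(1+\phi(a,b))\quad\text{for }(a,b)\in O,\qquad
\{tx,(c)\}\mapsto\tfrac12,
$$
and all other generators in Proposition~\ref{prop:pres} to zero. Generators $\{tx,(c)\}$ exist only if $A$ is cyclic, and then $(0,c)\in O$. Conjugations act trivially on characters, since $G$ is abelian. For the stratum $x$, relation $(\mathbf B')$ holds by \eqref{eqn:phi}, and $(\mathbf V')$ holds because $\phi(0,c)=0$. In the relations for any other stratum all terms map to zero, by the properties of $x$ just listed. The resulting homomorphism sends $(x\mid\omega(a_0,b_0))$ to $1$.
\end{proof}

\subsection{The prime 2}
Let $G=\fC_2^2$ and $n=2$, and work over $\bZ$. At a point with stabilizer $\fC_2$, the relations only kill the symbols $(x,(1,1))$ and $(tx,(1))$. There are three point symbols $p_1,p_2,p_3$ with stabilizer $G$, and the remaining relations are
$$
p_i=p_j+p_l+\mathfrak s_i,\qquad\{i,j,l\}=\{1,2,3\},
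$$
with three distinct divisorial symbols $\mathfrak s_i$. Eliminating the $\mathfrak s_i$ shows that $\Burn_2(G)$ is free. On the other hand, the relations of Section~\ref{sect:symb}, read over $\bZ$, give $(\bZ/2)^2$ for the summand of the stratum $(G,G,k)$. So there is no sequence \eqref{eqn:main} over $\bZ$ with torsion kernel, whatever the map.

\subsection{Combinatorial Burnside groups}
In this subsection we invert $2m(G)$. The proof of Theorem~\ref{thm:main} uses strata only through \eqref{eqn:axioms} and compatibility with conjugation. It applies equally to triples $(H,Y,d)$, where $d\ge0$ is the dimension and
$$
(H,Y,d)\la c\ra:=(\ker c,Y,d+1).
$$
For these triples, the symbols of positive codimension with $(\mathbf V)$ and $(\mathbf B)$ present $\BC_n(G)$. The cylinders are the triples with $d\ge1$, and the doubly ruled triples are those with $d\ge2$. Hence
\begin{equation}
\label{eqn:BC}
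\BC_n(G)\simeq\bigoplus_{[H,Y],\ H\ne1}\big(\cB_n^\circ(H)\oplus\cB_{n-1}^-(H)\big)/(\mathbf C_{(H,Y)}).
\end{equation}
Take $G=H$. By \eqref{eqn:PsiB} and \eqref{eqn:Phi}, the spans of the terms with stabilizer smaller than $H$ on the two sides correspond to each other. Dividing by them gives an $\Aut(H)$-equivariant isomorphism
\begin{equation}
\label{eqn:Bn}
\cB_n(H)\simeq\cB_n^\circ(H)\oplus\cB_{n-1}^-(H).
\end{equation}
So \eqref{eqn:BC} recovers \eqref{eqn:TYZ} away from $2m(G)$.

Formula \eqref{eqn:PsiB} commutes with forgetting the field. Consequently, the homomorphism $\Burn_n(G)\to\BC_n(G)$ sends $\cB([x])$ to the summand of $(H,Y,\dim x)$, by the natural projection. It kills $\Lambda[\cE_n(G)]$ and every summand with $\dim x\ge2$. On the summands of curves it factors through the antisymmetric quotient.

\subsection{Divisorial symbols and products}
For a divisorial symbol, \eqref{eqn:PsiB} and \eqref{eqn:PsiE} give $\Psi(z,(c))=e(z,(c))+[z,(c)]$. This extends the independence of incompressible symbols \cite{KT-vector} to compressible ones.

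\begin{coro}
A divisorial symbol $(z,(c))$ with $c\neq 0$ has infinite order in $\Burn_n(G)$ exactly in the following cases:
\begin{enumerate}
\item $z$ is neither a cylinder nor doubly ruled;
\item $z$ is a cylinder, is not doubly ruled, and $(z,(c))$ is not conjugate to $(z,(-c))$;
\item $z$ is doubly ruled, and the class of the symbol lies in $\cE_n(G)$.
\end{enumerate}
The symbols in case \textup{(1)} are linearly independent.
\end{coro}

Let $X$ carry a generically free $G$-action, and let $G$ act trivially on $\bP^j$. The class of $X\times\bP^j$ is obtained from that of $X$ by replacing each stratum $x$ by $t^jx$. Its terms with nontrivial stabilizer are known to vanish when $j$ is large in terms of $G$ \cite[Section 8.1]{KT-survey}. In positive codimension, our formulas give
$$
\Psi(tx,\beta)=[tx,\beta],\qquad\Psi(t^2x,\beta)=0.
$$
So these terms are torsion as soon as $j\ge2$, for every $G$. For the analogous statement in $\cB_n(H)$, see \cite{HKT} and \cite{KT-arith}.

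\subsection{Surfaces}
Let $n=2$ and $G=\fC_N$. The compressible part of $\Burn_2(G)$ comes from the points $x=(\fC_d,\fC_d,k)$ and the curves $x\la c\ra$. The strata $x$ and $tx$ together contribute the rank of $\cB_2(\fC_d)$, by \eqref{eqn:Bn}. The group $\fC_l$ has $\lceil\varphi(l)/2\rceil$ faithful actions on $\bP^1$ up to isomorphism, where $\varphi$ is Euler's function. So the compressible part has rank
$$
\sum_{1<d\mid N}\mathrm{rk}\,\cB_2(\fC_d)+\sum_{hl\mid N,\ h,l>1}\varphi(h)\,\lceil\varphi(l)/2\rceil.
$$
With the ranks of $\cB_2(\fC_d)$ listed in \cite[Section 3]{HKT}, we obtain:
$$
\begin{array}{c|ccccccccccccccc}
N&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\
\hline
\text{rank}&0&1&2&2&6&3&8&8&12&6&22&8&19&24&26\\
m(G)&1&1&1&1&1&1&1&3&3&5&1&7&3&1&1
\end{array}
$$
In each case, the odd torsion tabulated in \cite[Section 3]{TYZ-lin} is $\bZ/m(G)$. The ranks agree with that table except for $N=10,14,15,16$, where it lists $11,17,22,25$. These are the values our formula gives if all faithful actions of $\fC_l$ on $\bP^1$ are identified.

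\subsection{Groups of rank three}
We use two facts from \cite[Section 2 and Theorem 7.1]{RY}. Two generating $j$-tuples of characters of a finite abelian group lie in one $\GL_j(\bZ)$-orbit if and only if their wedge products agree up to sign. The same condition characterizes equivariant birationality of the corresponding representations.

By the first fact, the orbit of a generating triple in a group of rank at most $2$ contains a triple with a zero. Hence $\cE_n(G)$ is empty if $G$ has no abelian subgroup of rank $3$.

For $n=3$, the doubly ruled divisorial symbols are $(y\la a,b\ra,(\bar c))$ with $y=(Y,Y,k)$ and $Y$ abelian. By the second fact, the symbol determines $\pm a\wedge b\in\bigwedge^2\la a,b\ra$, and therefore $\pm a\wedge b\wedge c\in\bigwedge^3Y^\vee$, up to conjugation. By the first fact, the conjugacy class of $(Y,\pm a\wedge b\wedge c)$ determines the equivalence class of the symbol.

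If $Y$ has rank $3$, then $\la a,b\ra$ is noncyclic, and $y\la a,b\ra$ is not a cylinder. Indeed, the diagonal action on $\bP^2$ has a fixed point, and for abelian groups this is a birational property of smooth projective varieties \cite[Appendix]{RY-ess}; but a faithful action of a noncyclic group on a smooth curve has no fixed point. Thus
$$
\cE_3(G)=\big\{(Y,\pm\delta)\ \big|\ Y\subseteq G\text{ abelian of rank }3,\ \la\delta\ra=\textstyle\bigwedge^3Y^\vee\big\}\big/G.
$$
In dimension three, this summand is therefore indexed by the determinant invariants of Reichstein and Youssin.

\end{document}
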